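\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\HT}{\mathcal{H}_T}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Gr}{\operatorname{Gr}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Circle Actions, Weighted Harmonic Forms\\ and the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Carrell and Lieberman \cite{CL1,CL2}, the Dolbeault algebra of
a compact Kaehler manifold $X$ can be recovered from any holomorphic vector
field $V$ with zeros: it is the graded algebra of a filtration on the
cohomology of $\dbar-\iota_V$. Suppose $V$ comes from a circle action with
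fixed set $Z$. The main theorem of Carrell, Kaveh and Puppe
\cite[Theorem 4.2]{CKP} then identifies the cohomology of $\dbar-\iota_V$ both
with the equivariant Dolbeault cohomology of $X$ at $t=1$ and with the
Dolbeault cohomology of $Z$. In particular, the sums $\sum_p h^{p,p+s}$ are the
same for $X$ and $Z$.

The difficulty is to extend a Dolbeault class to a cocycle for
$\dbar-\iota_V$. Carrell and Lieberman do this by degenerating a spectral
sequence, using hard Lefschetz and Deligne's criterion. The proof in
\cite{CKP} rests on equivariant formality, the equivariant Hodge decomposition
of Lillywhite and Teleman \cite{Li,Te}, and the localization theorem. In the de
Rham setting, Cao and Zhou \cite{CZ} and Lin and Sjamaar \cite{LS} construct
extensions recursively, by Green's operator or the $d\delta$-lemma. In this
note we prove the theorem of \cite{CKP} without any of these tools, by writing
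the extension down. Let $f$ be the moment map, let $\dagger$ denote adjoints
for the measure $e^{-f}d\mathrm{vol}$, and let $\Lambda$ be the dual Lefschetz
operator. A Kaehler identity shows that $e^{-i\Lambda}$ conjugates
$\dbar-\iota_V$ to $Q=\dbar+\partial^\dagger$, and visibly
$$Q+Q^\dagger=d+d^\dagger.$$
So $Q$ and $d$ have the same harmonic forms, and the required extension of such
a form $\beta$ is $e^{-i\Lambda}\beta$. The rest of the proof is a division by
$t-1$ and a short local computation. Only textbook Hodge theory and sheaf theory
are quoted.

The closest precedent is due to Mathai and Wu \cite[\S2]{MaW}. On the way to a
heat kernel estimate, they compute the Laplacian of $\dbar+\iota_V$ and find
that the Lefschetz $SU(2)$ rotates it into half of Witten's Laplacian \cite{Wi}
for $f$. This already implies that the two kernels have the same dimension. The
identity above is a first order version of their observation. It needs no
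computation of Laplacians, and unlike a rotation, $e^{-i\Lambda}$ respects the
filtration and belongs to a polynomial family $e^{-it\Lambda}$. Exponentiating
a Poisson bivector to produce equivariant cocycles is an idea of Evens and Lu
\cite[Theorem 2.10]{EL}, who apply it to Kostant's harmonic forms on flag
manifolds. That the weighted harmonic forms are bigraded is also known; see
Munteanu and Wang \cite[Proposition 1.1]{MuW}. The local computation is the
standard one for Koszul complexes, and we claim no novelty for it. For earlier
comparisons of $X$ with $Z$, see \cite{CS,Fu,Fe}.

\section{Vector Fields and Equivariant Dolbeault Cohomology}\label{setup}

We begin by fixing notation. Throughout, $X$ is a connected compact Kaehler
manifold of dimension $n$, with a holomorphic action of $T=S^1$ whose fixed set
$Z$ is not empty. Let $\xi$ be the real vector field generating the action, and
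put $V=-i\xi^{1,0}$, where $i=\sqrt{-1}$. This is the holomorphic vector field
attached to $1\in\mathrm{Lie}(\C^*)$. It satisfies $V+\overline V=-J\xi$, and
its zero set is $Z$.

Near a point $x\in Z$ the action is linear. Indeed, let $u$ be a holomorphic
chart with values in $T_xX$, with $u(x)=0$ and $du_x=\mathrm{id}$. Then
$y\mapsto\int_T \tau^{-1}u(\tau y)\,d\tau$ is an equivariant chart near $x$.
After diagonalizing, we have coordinates in which
\begin{equation}\label{linear}
V=\sum_{j=1}^m a_jz_j\frac{\partial}{\partial z_j}\quad(a_j\neq0),
\qquad Z=\{z_1=\dots=z_m=0\}.
\end{equation}

Let $A=\bigoplus A^{p,q}$ be the algebra of smooth complex forms on $X$, and let
$\iota_V$ be contraction with $V$. Write $H^{p,q}(X)$ for Dolbeault cohomology
and $h^{p,q}(X)$ for its dimension. The \emph{Koszul complex} $K_X^*$ is given by
$$K_X^s=\bigoplus_{q-p=s}A^{p,q},\qquad D=\dbar-\iota_V .$$
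On $Z$ the corresponding differential is $\dbar$, so
$H^s(K_Z^*)=\bigoplus_pH^{p,p+s}(Z)$.

The \emph{equivariant Dolbeault complex} is the algebra $A^T[t]$ of polynomials
with invariant forms as coefficients. Here $t$ has bidegree $(1,1)$, and the
differential is
$$\dbar_T=\dbar-t\,\iota_V .$$
Denote its cohomology by $H_T^{*,*}(X)$, and put
$\HT^s(X)=\bigoplus_pH_T^{p,p+s}(X)$. Setting $t=1$ turns $\dbar_T$ into $D$,
and so induces a map
$$\widehat\Phi_s:\ \HT^s(X)\otimes_{\C[t]}\C[t]/(t-1)
=\HT^s(X)/(t-1)\HT^s(X)\longrightarrow H^s(K_X^*).$$
The normalization of $V$ is immaterial: multiplying $A^{p,q}$ by $c^p$
intertwines the complexes of $V$ and $cV$, for any $c\in\C^*$.

\section{Remarks on Hodge Theory}

Here we list the classical facts that will be used. The first is valid for the
$L^2$ product on $A$ defined by the metric and any smooth positive measure. We
write $\dagger$ for formal adjoints with respect to such a product.

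\begin{Th}[Hodge Theorem]\label{hodge}
Let $\delta$ be a differential operator on $A$ such that $\delta^2=0$ and
$P=\delta+\delta^\dagger$ is elliptic. Then
$\ker P=\ker\delta\cap\ker\delta^\dagger$, and $\ker\delta$ is the orthogonal
direct sum of $\ker P$ and $\delta A$.
\end{Th}

This follows from the decomposition $A=\ker P\oplus PA$ for a self-adjoint
elliptic operator \cite[Chapter IV]{We}, since $\delta A$ is orthogonal to
$\delta^\dagger A$.

By averaging, choose a $T$-invariant Kaehler metric $g$, with Kaehler form
$\omega=g(J\cdot,\cdot)$. Let $*$ denote adjoints for the Riemannian measure,
and let $\Lambda=(\omega\wedge)^*$. Being a contraction, $\Lambda$ commutes with
$\iota_V$. We need the Kaehler identities
\begin{equation}\label{kaehler}
[\Lambda,\dbar]=-i\partial^*,\qquad[\Lambda,\partial^*]=0,
\end{equation}
and the Hodge decomposition \cite[\S6.1]{Vo}. The latter says that $H^*(X,\C)$
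is the direct sum, over $(p,q)$, of the subspaces represented by $d$-closed
$(p,q)$-forms, and that passing to Dolbeault classes identifies these subspaces
with the $H^{p,q}(X)$. In degree one, the harmonic forms are spanned by the
holomorphic $1$-forms and their conjugates.

The hypothesis $Z\ne\emptyset$ enters only through Frankel's lemma \cite{Fr},
whose proof we recall.

\begin{Lem}\label{frankel}
There is a $T$-invariant real function $f$ with $\nabla f=-(V+\overline V)$.
\end{Lem}

\begin{proof}
The $1$-form $\iota_\xi\omega=g(J\xi,\cdot)$ is closed, because $\omega$ is
closed and invariant. If $\eta$ is a holomorphic $1$-form, the function
$\eta(J\xi)=-\eta(V)$ is holomorphic and vanishes on $Z$, so it is zero. Hence
$\iota_\xi\omega$ is orthogonal to $\eta$ and $\overline\eta$, and thus to all
harmonic $1$-forms. Therefore $\iota_\xi\omega=df$ with $f$ real. This means
$\nabla f=J\xi$, and $\xi f=\omega(\xi,\xi)=0$.
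\end{proof}

From now on $\dagger$ refers to the measure $e^{-f}d\mathrm{vol}$. Then
$d^\dagger=e^fd^*e^{-f}=d^*+\iota_{\nabla f}$, and the part of bidegree
$(-1,0)$ of this equation is
\begin{equation}\label{adjoint}
\partial^\dagger=\partial^*-\iota_V .
\end{equation}

\section{The Main Result}

Let $\Ha=\ker(d+d^\dagger)$ be the space of \emph{weighted harmonic forms}, and
put $\Ha^{p,q}=\Ha\cap A^{p,q}$. For $\beta\in A$, define
$$\widetilde\beta=e^{-it\Lambda}\beta
=\sum_{k\ge0}\frac{(-it)^k}{k!}\Lambda^k\beta .$$
The sum is finite. As $t\Lambda$ has bidegree $(0,0)$, the bidegree of
$\widetilde\beta$ is that of $\beta$.

\begin{Prop}\label{key}
We have $\Ha=\bigoplus\Ha^{p,q}$, and the following hold.
\begin{enumerate}
\item[\rm(a)] The map $\beta\mapsto[e^{-i\Lambda}\beta]$ is an isomorphism
$\bigoplus_p\Ha^{p,p+s}\to H^s(K_X^*)$.
\item[\rm(b)] The map $\beta\mapsto[\beta]$ is an isomorphism
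$\Ha^{p,q}\to H^{p,q}(X)$.
\item[\rm(c)] For $\beta\in\Ha$, the polynomial $\widetilde\beta$ is a cocycle
of $(A^T[t],\dbar_T)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By (\ref{kaehler}), $e^{it\Lambda}\,\dbar\,e^{-it\Lambda}=\dbar+t\partial^*$.
Since $\Lambda$ commutes with $\iota_V$, (\ref{adjoint}) gives
\begin{equation}\label{conj}
(\dbar-t\iota_V)\,e^{-it\Lambda}=e^{-it\Lambda}\,(\dbar+t\partial^\dagger).
\end{equation}
Put $Q=\dbar+\partial^\dagger$. Taking $t=1$, we see that $Q^2=0$ and that
$e^{-i\Lambda}$ is an isomorphism from $(A,Q)$, graded by $q-p$, to $K_X^*$.
Moreover,
$$Q+Q^\dagger=\dbar+\partial^\dagger+\dbar^{\,\dagger}+\partial=d+d^\dagger .$$
This operator is elliptic, since it has the same symbol as $d+d^*$. Applying
Theorem \ref{hodge} to $d$ and to $Q$, we find that
$$\Ha=\ker d\cap\ker d^\dagger=\ker Q\cap\ker Q^\dagger ,$$
and that $\Ha$ maps isomorphically both to $H^*(X,\C)$ and to $H^*(A,Q)$. The
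first description shows that $\Ha$ is graded by $p+q$, and the second that it is
graded by $q-p$. Hence $\Ha$ is bigraded, and (a) follows.

The isomorphism $\Ha\to H^*(X,\C)$ sends each $\Ha^{p,q}$ into the $(p,q)$
summand of the Hodge decomposition, and therefore onto it. This is (b).

The same isomorphism is $T$-equivariant, and the connected group $T$ acts
trivially on $H^*(X,\C)$. So $\Ha\subset A^T$, and $\widetilde\beta\in A^T[t]$
for $\beta\in\Ha$. If $\beta\in\Ha^{p,q}$, the equation $Q\beta=0$ splits by
bidegree into $\dbar\beta=0$ and $\partial^\dagger\beta=0$. Now (c) follows from
(\ref{conj}).
\end{proof}

We can now prove the theorem of Carrell, Kaveh and Puppe.

\begin{Th}\label{main}
Let $s$ be an integer. Then:
\begin{enumerate}
\item[\rm(1)] evaluation at $t=1$ gives an isomorphism
$\widehat\Phi_s:\HT^s(X)/(t-1)\HT^s(X)\to H^s(K_X^*)$;
\item[\rm(2)] restriction to $Z$ gives an isomorphism
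$H^s(K_X^*)\to H^s(K_Z^*)=\bigoplus_pH^{p,p+s}(Z)$;
\item[\rm(3)] $\sum_ph^{p,p+s}(X)=\sum_ph^{p,p+s}(Z)$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) Since $\widetilde\beta(1)=e^{-i\Lambda}\beta$, surjectivity follows from
(a) and (c) of Proposition \ref{key}. For injectivity, let $\phi\in A^T[t]$ be a
cocycle with $\phi(1)=D\gamma$. By averaging, we may take $\gamma$ invariant.
Then $\phi-\dbar_T\gamma$ vanishes at $t=1$, so it equals $(t-1)\chi$ with
$\chi\in A^T[t]$. From $(t-1)\dbar_T\chi=0$ we get $\dbar_T\chi=0$. Thus
$[\phi]=(t-1)[\chi]$.

\smallskip
(2) The Dolbeault complexes are fine resolutions of the sheaves $\Omega^p$ of
holomorphic forms. So $H^*(K_X^*)$ is the hypercohomology of
$(\Omega_X^\bullet,-\iota_V)$, with $\Omega_X^p$ in degree $-p$, and likewise
for $Z$. It therefore suffices to show that the restriction
$(\Omega_X^\bullet,\iota_V)\to(\Omega_Z^\bullet,0)$ is a quasi-isomorphism on
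the stalk at each $x\in X$.

If $x\notin Z$, choose a germ of holomorphic $1$-form $\theta$ with
$\theta(V)=1$. Then $\iota_V\phi=0$ implies $\phi=\iota_V(\theta\wedge\phi)$, so
the stalk is acyclic.

If $x\in Z$, use the coordinates (\ref{linear}). We may assume $m\ge1$.
Restriction to the hyperplane $z_1=0$, to which $V$ is tangent, is a surjection
of complexes. Its kernel consists of the germs
$\phi=z_1\alpha+dz_1\wedge\gamma$, where $\alpha$ and $\gamma$ do not involve
$dz_1$. If
$$\iota_V\phi=z_1(\iota_V\alpha+a_1\gamma)-dz_1\wedge\iota_V\gamma$$
vanishes, then $\iota_V\alpha=-a_1\gamma$, and so
$\phi=\iota_V(a_1^{-1}dz_1\wedge\alpha)$. Thus the kernel is acyclic, and the
restriction is a quasi-isomorphism. Repeating this with $z_2,\dots,z_m$ brings
us to $Z$.

\smallskip
(3) By (a) and (b) of Proposition \ref{key},
$\dim H^s(K_X^*)=\sum_ph^{p,p+s}(X)$. Now apply (2).
\end{proof}

\begin{Rem}
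The weight $e^{-f}$ must be real, so the argument uses the circle action in an
essential way. Like that of \cite{CKP}, it does not cover the theorem of
\cite{CL1,CL2} for an arbitrary holomorphic vector field.
\end{Rem}

The same forms describe the filtration, and so give the remaining results of
\cite[\S4]{CKP}. Let $F_pH^s(K_X^*)$ be the space of classes having a
representative in $F_pA=\bigoplus_{k\le p}A^{k,*}$.

\begin{Th}\label{filtration}
The map $\beta\mapsto[\widetilde\beta]$ extends to an isomorphism of
$\C[t]$-modules $\Ha[t]\to H_T^{*,*}(X)$. Evaluation at $t=1$ maps
$H_T^{p,p+s}(X)$ isomorphically onto
$$F_pH^s(K_X^*)=\Big\{[e^{-i\Lambda}\beta]\ :\
\beta\in\bigoplus_{k\le p}\Ha^{k,k+s}\Big\},$$
and there are isomorphisms of bigraded algebras
$$\Gr H^*(K_X^*)\cong H_T^{*,*}(X)/tH_T^{*,*}(X)\cong H^{*,*}(X).$$
\end{Th}

\begin{proof}
The injectivity argument in Theorem \ref{main}(1) works equally well at $t=0$.
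It shows that $H_T^{*,*}(X)/tH_T^{*,*}(X)\to H^{*,*}(X)$ is injective. This
algebra map sends $[\widetilde\beta]$ to $[\beta]$, so it is bijective by
Proposition \ref{key}(b). By induction on $p$, every element of
$H_T^{p,p+s}(X)$ therefore has the form
$\sum_{k\le p}t^{p-k}[\widetilde{\beta_k}]$ with $\beta_k\in\Ha^{k,k+s}$. Its
value at $t=1$ is $[e^{-i\Lambda}\sum\beta_k]$, which lies in $F_pH^s(K_X^*)$
and vanishes only if every $\beta_k$ does. This proves the first assertion and
the injectivity in the second.

Conversely, let $\alpha\in F_pA\cap K_X^s$ be a $D$-cocycle. Then
$e^{i\Lambda}\alpha\in F_pA$ is a $Q$-cocycle, and by Theorem \ref{hodge} it is
$Q$-cohomologous to its orthogonal projection $\beta$ on $\Ha$. This projection
preserves bidegree, since $\Ha$ is bigraded. So
$[\alpha]=[e^{-i\Lambda}\beta]$ with $\beta\in\bigoplus_{k\le p}\Ha^{k,k+s}$.

Finally, evaluation at $t=1$ is multiplicative, and it turns multiplication by
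$t$ into the inclusion $F_{p-1}\subset F_p$. This identifies $\Gr H^*(K_X^*)$
with $H_T^{*,*}(X)/tH_T^{*,*}(X)$.
\end{proof}

Combining this with Theorem \ref{main}(2), we obtain the following.

\begin{Cor}\label{cor}
The algebra $H^*(K_Z^*)$ has a filtration with associated graded algebra
$H^{*,*}(X)$. Its term $F_pH^s(K_Z^*)$ consists of the classes of the forms
$(e^{-i\Lambda}\beta)|_Z$ with $\beta\in\bigoplus_{k\le p}\Ha^{k,k+s}$. In
particular, $H^{p,q}(X)$ and $H_T^{p,q}(X)$ vanish when $|p-q|>\dim Z$.
\end{Cor}

\section{Examples}

\begin{Ex}[The top class]
The form $\beta=e^f\omega^n/n!$ is closed, and
$d^\dagger\beta=e^fd^*(\omega^n/n!)=0$, so it spans $\Ha^{n,n}$. Since
$\Lambda^k(\omega^n/n!)=k!\,\omega^{n-k}/(n-k)!$, we find
$$e^{-i\Lambda}\beta=(-i)^ne^{f+i\omega}.$$
Thus the extension of the top class is the Duistermaat--Heckman integrand
(compare \cite[Example 2.11]{EL}).
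\end{Ex}

\begin{Ex}[Isolated fixed points]
Suppose $Z$ is finite, so that $H^*(K_Z^*)=\C^Z$. Only the term of degree zero
in $e^{-i\Lambda}\beta$ survives restriction to $Z$. By Corollary \ref{cor},
$F_p\C^Z$ is spanned by the functions $(\Lambda^k\beta)|_Z$ with
$\beta\in\Ha^{k,k}$ and $k\le p$. For the rotation of $\mathbb{P}^1$, the space
$\Ha$ has basis $1$, $e^f\omega$, and the resulting functions on
$Z=\{0,\infty\}$ are $1$ and $e^f$. They form a basis of $\C^Z$, as they should,
because $0$ and $\infty$ are the two extrema of $f$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{CZ} H.-D. Cao and J. Zhou, \emph{Formal Frobenius manifold structure on
equivariant cohomology}, arXiv:math/9903024.

\bibitem{CKP} J. Carrell, K. Kaveh and V. Puppe, \emph{Vector fields, torus
actions and equivariant cohomology}, Pacific J. Math. 232 (2007), 61--76.
Numbering refers to the March 2005 preprint, arXiv:math/0503004.

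\bibitem{CL1} J. Carrell and D. Lieberman, \emph{Holomorphic vector fields and
Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

\bibitem{CL2} J. Carrell and D. Lieberman, \emph{Vector fields and Chern
numbers}, Math. Ann. 225 (1977), 263--273.

\bibitem{CS} J. Carrell and A. Sommese, \emph{Some topological aspects of $\C^*$
actions on compact Kaehler manifolds}, Comment. Math. Helv. 54 (1979), 567--582.

\bibitem{EL} S. Evens and J.-H. Lu, \emph{Poisson harmonic forms, Kostant
harmonic forms, and the $S^1$-equivariant cohomology of $K/T$},
arXiv:dg-ga/9711019.

\bibitem{Fe} H. Feng, \emph{Holomorphic equivariant cohomology via a transversal
holomorphic vector field}, arXiv:math/0304200.

\bibitem{Fr} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds},
Ann. of Math. 70 (1959), 1--8.

\bibitem{Fu} A. Fujiki, \emph{Fixed points of the actions on compact K\"ahler
manifolds}, Publ. RIMS Kyoto Univ. 15 (1979), 797--826.

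\bibitem{Li} S. Lillywhite, \emph{Formality in an equivariant setting}, Trans.
Amer. Math. Soc. 355 (2003), 2771--2793.

\bibitem{LS} Y. Lin and R. Sjamaar, \emph{Equivariant symplectic Hodge theory and
the $d_G\delta$-lemma}, arXiv:math/0310048.

\bibitem{MaW} V. Mathai and S. Wu, \emph{Equivariant holomorphic Morse
inequalities I: a heat kernel proof}, arXiv:dg-ga/9602007.

\bibitem{MuW} O. Munteanu and J. Wang, \emph{K\"ahler manifolds with real
holomorphic vector fields}, arXiv:1501.00940.

\bibitem{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of
Math. 152 (2000), 1--43.

\bibitem{Vo} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I},
Cambridge University Press, 2002.

\bibitem{We} R. O. Wells, \emph{Differential Analysis on Complex Manifolds},
Graduate Texts in Mathematics 65, Springer, 1980.

\bibitem{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential
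Geom. 17 (1982), 661--692.

\end{thebibliography}
\end{document}
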